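\documentclass[11pt, leqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\V}{{\mathbf V}}
\newcommand{\W}{{\mathbf W}}
\newcommand{\M}{{\mathbf M}}
\newcommand{\ii}{{\mathbf i}}
\newcommand{\qn}{{\mathfrak{q}(n)}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\op}{{\operatorname{op}}}
\newcommand{\ol}{\overline}
\newcommand{\BB}{\overrightarrow{B}_{r,s}}
\newcommand{\mix}{\V^{\otimes r}\otimes\W^{\otimes s}}
\newcommand{\Vk}{\V^{\otimes k}}

\title[A short proof of the mixed Schur-Weyl-Sergeev duality]
{A short proof of the\\ mixed Schur-Weyl-Sergeev duality}
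\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jung and Kang proved that the walled Brauer superalgebra $\BB$ is
associative and that it is isomorphic to $\End_{\qn}(\mix)^{\op}$ for
$n\ge r+s$. We give a short proof starting from their original definition.
We show that the four statistics in their multiplication rule combine into
the sign produced by reordering odd elements and using $P^2=-1$. The action
on mixed tensor space then comes from one contraction identity, and
bijectivity comes from evaluation at one vector. The proof does not use
Sergeev's duality, semisimplicity, or a presentation by generators and
relations, and it is valid over any commutative ring.
\end{abstract}

\maketitle

\section*{Introduction}

The {\it Schur-Weyl duality} says that the endomorphisms of
$(\C^n)^{\otimes k}$ commuting with ${\rm GL}_n(\C)$ are spanned by the
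place permutations, which are linearly independent for $n\ge k$. When some
tensor factors are replaced by their duals, the permutations give way to
the {\it walled Brauer diagrams} \cite{BCHLLS,Ko,T}. When ${\rm GL}_n(\C)$
is replaced by the {\it queer Lie superalgebra} $\qn$, acting on
$\V=\C^{n|n}$, one has to adjoin an odd operator $P$ in each tensor factor.
This is Sergeev's duality \cite{Ser}.

Jung and Kang \cite{JK} treated both changes at once. They defined the
{\it walled Brauer superalgebra} $\BB$ by an explicit signed product on
walled Brauer diagrams with marked edges. Their main theorem
\cite[Theorem 4.5]{JK} states that this product is associative and that
$$\BB\cong\End_{\qn}(\mix)^{\op}\qquad\text{for } n\ge r+s,$$
where $\W=\V^*$. They define the action through weights of labeled
diagrams, compare it with Sergeev's action by tracking the signs of
crossings and marks, apply Sergeev's theorem, and check multiplicativity by
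factoring diagrams and moving the marks with commutation relations.

Later work replaced the sign rule by more flexible models. Benkart, Guay,
Jung, Kang and Wilcox \cite{BGJKW} used diagrams with numbered beads.
Brundan, Comes and Kujawa \cite{BCK} introduced the oriented
Brauer-Clifford supercategory (see \cite{SS} for a generalization). Theirs
is the simplest approach known to us and the closest to ours. It involves a
presentation of a monoidal supercategory, a basis theorem and Sergeev's
duality. Moreover, both models are matched with $\BB$ through the
presentation in \cite[Theorem 5.1]{JK}, whose proof relies on the
associativity of the original product.

In this paper, we prove the theorem directly for the original product,
using only multilinear algebra. The key point is Lemma \ref{lem:sign}: once
the edges are oriented, the sign of Jung and Kang is the sign of one
permutation of the marks, multiplied by $-1$ for each cancelled pair of
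marks. We send a diagram to a product, in a supercommutative algebra, of one
copy of $1$ or $P$ for each edge. Regrouping the factors along strands gives
exactly that sign, so multiplicativity follows for all pairs of diagrams at
once, and no crossing is ever counted. Bijectivity is read off from the
vector $v_1\otimes\cdots\otimes v_{r+s}$.

The other ideas are known, and we include their proofs. Oriented strands
carrying an odd operator appear in \cite{BCK}. Our contraction calculus is
the usual sign rule for tensor products over unordered sets \cite{DM}. The
reduction to $s=0$ is the flip of \cite{BS,JK,N}, but we do not need to know
its sign. The use of $v_1\otimes\cdots\otimes v_k$ comes from the theory of
the Schur functor; see \cite[Chapter 6]{G}, and \cite{BK} for the queer case.

The paper has four sections. In Section 1, we recall $\BB$ and simplify its
sign rule. In Section 2, we construct the action on $\mix$. In Section 3,
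we prove the main theorem (Theorem \ref{th:main}). Section 4 is a supplement
on which the main theorem does not depend. It shows by a classical argument
that the action is surjective for every $n$, as in \cite[Theorem 3.5]{JK}.
We neither use nor reprove the presentation of $\BB$.

\section{The walled Brauer superalgebras}

Fix $r,s\ge0$ with $k:=r+s>0$. Take two rows of $k$ vertices, with a wall
after the $r$-th vertex of each row. An \emph{$(r,s)$-superdiagram} is a
perfect matching of these vertices, together with a set of \emph{marked}
edges. The \emph{horizontal} edges (those within a row) must cross the wall,
and the \emph{vertical} edges must not. The parity of a superdiagram is that
of its number of marked edges. The superdiagrams form a basis of the
superspace $\BB$.

Call the bottom left and top right vertices \emph{sources}, and the top left
and bottom right vertices \emph{targets}, where left and right refer to the
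wall. The condition on the matching says exactly that each edge joins a
source to a target. We orient it from the source to the target.

The \emph{good vertex} of an edge is its left end if the edge is horizontal
and its top end if it is vertical. We order the edges of a superdiagram by
their good vertices, reading first the bottom row and then the top row, each
from left to right. The multiplication of \cite[Section 4]{JK} is as follows.

\medskip
{\bf Step 1:} The diagram $d_1*d_2$.

Place $d_2$ above $d_1$ and glue the two adjacent rows. If a closed loop
appears, set $d_1d_2=0$. Otherwise the edges join up into $k$ paths, called
\emph{strands}. Let $m_E$ be the number of marked edges on the strand $E$.
The superdiagram $d_1*d_2$ has the strands as its edges, and $E$ is marked
when $m_E$ is odd. In particular, the strands are ordered.

\medskip
{\bf Step 2:} The sign.

Number the marked edges of $d_1$ in increasing order, and then those of
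$d_2$, by $1,\ldots,t$. We call these numbers \emph{marks}. A mark is a
\emph{square} if its strand is a horizontal edge in the bottom row of
$d_1*d_2$, and a \emph{circle} otherwise. Define four numbers:
\begin{enumerate}
\item $c$ counts the pairs $i<j$ in which $i$ is a circle and $j$ is a
square.
\item $\ell$ counts the pairs $i<j$ of the same shape in which the strand of
$j$ is strictly smaller than the strand of $i$.
\item $\rho$ is the sum of $\lfloor m_E/2\rfloor$ over the strands $E$ whose
good vertex is left of the wall.
\item $p$ counts the pairs $i<j$ on a common strand such that either they
are circles and $i$ is nearer than $j$, along the strand, to its good
vertex, or they are squares and $j$ is nearer than $i$.
\end{enumerate}
In the terminology of \cite{JK}, $\ell$ is the sum of the arranging numbers
and $p$ is the sum of the passing numbers. The product is
\begin{equation}\label{eq:JK}
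d_1d_2=(-1)^{c+\ell+\rho+p}\;d_1*d_2 .
\end{equation}
It respects parity. We do not assume that it is associative.

\medskip
Gluing always joins a target to a source, so each strand and each loop is
consistently oriented. When there is no loop, list the strands in increasing
order and read the marks on each one from source to target. This gives a
permutation $\pi$ of $1,\ldots,t$. Let $\inv(\pi)$ be its number of
inversions.

\begin{lemma}\label{lem:sign}
If no loop appears, then
$$d_1d_2=(-1)^{\inv(\pi)+\sum_E\lfloor m_E/2\rfloor}\;d_1*d_2 .$$
\end{lemma}

\begin{proof}
The strands carrying squares precede those carrying circles. Hence $c+\ell$
is the number of inversions of $\pi$ between marks on different strands.

Let $\iota_E$ be the number of inversions within the strand $E$. The
contributions of $E$ to $p$ and $\rho$ are as follows.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c|c}
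\text{type of }E&\text{marks}&\text{good vertex}&p&\rho\\ \hline
\text{bottom horizontal}&\text{squares}&\text{source}&\iota_E&\lfloor m_E/2\rfloor\\
\text{top horizontal}&\text{circles}&\text{target}&\iota_E&\lfloor m_E/2\rfloor\\
\text{left vertical}&\text{circles}&\text{target}&\iota_E&\lfloor m_E/2\rfloor\\
\text{right vertical}&\text{circles}&\text{source}&\binom{m_E}{2}-\iota_E&0
\end{array}
$$
Since $\binom m2\equiv\lfloor m/2\rfloor \pmod 2$, in every case $E$
contributes $\iota_E+\lfloor m_E/2\rfloor$ to $p+\rho$ modulo $2$. Now sum
over $E$.
\end{proof}

\begin{example}
Write $a$ and $a'$ for the $a$-th bottom and top vertices. The
$(3,3)$-superdiagrams of \cite[Example 4.1]{JK} and their strands are listed
below in increasing order, with the marks written over the arrows.
$$
\begin{array}{rllllll}
d_1:&2\xrightarrow{1}5,&1\xrightarrow{2}1',&4'\xrightarrow{3}2',&
3\to3',&5'\to4,&6'\xrightarrow{4}6;\\
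d_2:&1\xrightarrow{5}6,&3\xrightarrow{6}4,&6'\xrightarrow{7}1',&
4'\to2',&2\to3',&5'\to5;\\
\text{strands}:&1\xrightarrow{254}6,&2\xrightarrow{1}5,&6'\xrightarrow{7}1',&
4'\to2',&3\xrightarrow{63}3',&5'\to4.
\end{array}
$$
The permutation $\pi=2541763$ has $9$ inversions, and two pairs of marks
cancel. Thus $d_1d_2=-\,d_1*d_2$, in agreement with the values
$(c,\ell,\rho,p)=(2,5,2,2)$ found there.
\end{example}

\section{The action on the mixed tensor space}

Let $I=\{1,\ldots,n,\ol1,\ldots,\ol n\}$, with $\ol{\ol i}=i$. The
superspace $\V$ has a basis $v_i$ $(i\in I)$, whose parity $|i|$ is odd
exactly for the barred indices. Let $w_i$ $(i \in I)$ be the dual basis of
$\W=\V^*$. The odd operator $P(v_i)=(-1)^{|i|+1}v_{\ol i}$ satisfies
\begin{equation}\label{eq:P}
P^2=-1,\qquad \str(P^m)=0\quad(m\ge0),
\end{equation}
where $\str(f)=\sum_i(-1)^{|i|}w_i(fv_i)$. The Lie superalgebra $\qn$
consists of the operators supercommuting with $P$, that is, of the matrices
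$\left(\begin{smallmatrix}A&B\\B&A\end{smallmatrix}\right)$. It acts on $\W$
by $(gw)(v)=-(-1)^{|g||w|}w(gv)$, and on tensor products by the signed
Leibniz rule. Elements are assumed homogeneous whenever their parity is used.

Put $\M=\mix$. The algebra $\End_{\qn}(\M)$ is spanned by the homogeneous
operators $\varphi$ such that $\varphi g=(-1)^{|g||\varphi|}g\varphi$ for
all $g\in\qn$. As in \cite{JK}, the product of $\varphi_1$ and $\varphi_2$
in the opposite algebra is $\varphi_2\circ\varphi_1$.

\medskip
Let $X$ be a finite set, each element of which carries a copy of $\V$ or of
$\W$. Write $v^x$ or $w^x$ for a vector in the copy at $x$. Form the free
supercommutative algebra on the direct sum of these copies; $\qn$ acts on it
by superderivations. Let $S(X)$ be the span of the monomials having exactly
one factor at each $x\in X$. Any ordering of $X$ identifies the
$\qn$-supermodule $S(X)$ with the corresponding tensor product.

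If $x$ carries $\W$ and $y$ carries $\V$, the \emph{contraction} of $x$ with
$y$ is the map
$$\kappa:S(X)\longrightarrow S(X\setminus\{x,y\}),\qquad
w^xv^y\,h\longmapsto w(v)\,h .$$
It is even, and it commutes with $\qn$ by the definition of the action on
$\W$. Since $w(v)=0$ unless $w^xv^y$ is even, contractions of disjoint pairs
commute, and
\begin{equation}\label{eq:local}
\kappa(h_1hh_2)=h_1\,\kappa(h)\,h_2\qquad
\text{if $x$ and $y$ both occur in $h$.}
\end{equation}
We also write $\kappa$ for a product of contractions of disjoint pairs.

From now on, $X$ is the vertex set of the $(r,s)$-superdiagrams, with $\V$
at the targets and $\W$ at the sources. The top row then carries $\M$, and
each bottom vertex carries the dual of the space above it. For $F\in S(X)$
and $z\in\M$, write $z$ on a new row beneath $X$ and put
$$\widehat F(z)=\kappa(Fz)\in\M,$$
where $\kappa$ contracts each bottom vertex of $X$ with the vertex beneath it.

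\begin{lemma}\label{lem:hat}\hfill

{\rm(a)} The map $F\mapsto\widehat F$ is an even linear isomorphism
$S(X)\to\End_{\C}(\M)$. It takes the $\qn$-invariants onto $\End_{\qn}(\M)$.

{\rm(b)} Write $F_1$ and $F_2$ on two copies of $X$, with $F_2$ above $F_1$.
Then $\widehat F_2\circ\widehat F_1$ corresponds to $\kappa(F_2F_1)$, where
$\kappa$ contracts the two adjacent rows.
\end{lemma}

\begin{proof}
Up to sign, the monomials in the basis vectors correspond bijectively to the
matrix units. Since contractions commute with $\qn$, we have
$\widehat{gF}=g\widehat F-(-1)^{|g||F|}\widehat Fg$. This proves (a). For
(b), let $\kappa'$ contract the bottom row of $F_1$ with $z$. By
\eqref{eq:local},
$$\kappa\bigl(F_2\,\kappa'(F_1z)\bigr)=\kappa\kappa'(F_2F_1z)
=\kappa'\bigl(\kappa(F_2F_1)\,z\bigr),$$
as required.
\end{proof}

For an edge $e$ from $x$ to $y$ and $f\in\End_{\C}(\V)$, set
$$f[e]=\sum_{i\in I}(fv_i)^y\,w_i^x .$$
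This element has the parity of $f$. It corresponds to $f$ in the case
$(r,s)=(1,0)$ of Lemma \ref{lem:hat}, so $1[e]$ and $P[e]$ are
$\qn$-invariant. Let $e'$ be a second edge, from $x'$ to $y'$, and let $e'e$
be the edge from $x$ to $y'$. Contracting $x'$ with $y$ gives
\begin{equation}\label{eq:join}
\kappa\bigl(f'[e']\,f[e]\bigr)
=\sum_{i,j}(f'v_j)^{y'}\,w_j(fv_i)\,w_i^x=(f'f)[e'e].
\end{equation}
Contracting the two ends of $e$ with each other sends $f[e]$ to $\str(f)$.

Now let $d$ be a superdiagram with edges $e_1<\cdots<e_k$. Put $f_a=P$ if
$e_a$ is marked and $f_a=1$ otherwise, and define
$$F_d=f_k[e_k]\cdots f_2[e_2]\,f_1[e_1]\in S(X),\qquad
\Psi_{r,s}(d)=\widehat{F_d}.$$
The element $F_d$ is a product of invariants. Hence we obtain an even linear
map $\Psi_{r,s}:\BB\to\End_{\qn}(\M)$.

\begin{prop}\label{prop:hom}
For every $n$ and all $d_1,d_2\in\BB$, we have
$$\Psi_{r,s}(d_1d_2)=\Psi_{r,s}(d_2)\circ\Psi_{r,s}(d_1).$$
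\end{prop}

\begin{proof}
We may assume that $d_1$ and $d_2$ are superdiagrams. By
Lemma \ref{lem:hat}(b), we have to compute $\kappa(F_{d_2}F_{d_1})$.

If there is a loop, bring its factors together, arranged from right to left
along the loop. This changes at most a sign. By \eqref{eq:join} they
contract to $\str(P^m)$ for some $m$, so $\kappa(F_{d_2}F_{d_1})=0$ by
\eqref{eq:P} and \eqref{eq:local}.

Suppose there is no loop. Read from right to left, the odd factors of
$F_{d_2}F_{d_1}$ occur in the order $1,\ldots,t$. Rearrange all the factors
so that, from right to left, they run through the strands in increasing
order, and through each strand from source to target. Even factors are
central and odd factors anticommute, so this introduces the sign
$(-1)^{\inv(\pi)}$. By \eqref{eq:join}, the factors of a strand $E$ contract
to $P^{m_E}[E]$. As $P^2=-1$, this is $(-1)^{\lfloor m_E/2\rfloor}$ times
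the factor of $E$ in $F_{d_1*d_2}$. Therefore
$$\kappa(F_{d_2}F_{d_1})
=(-1)^{\inv(\pi)+\sum_E\lfloor m_E/2\rfloor}\,F_{d_1*d_2},$$
and Lemma \ref{lem:sign} completes the proof.
\end{proof}

\begin{remark}\label{rem:gen}
From the definition, an unmarked diagram with only vertical edges acts by a
graded place permutation. The identity diagram with its $a$-th edge marked
acts on the $a$-th factor, with the usual sign for passing the earlier
factors, by $P$ if $a\le r$ and by $w_i\mapsto w_{\ol i}$ if $a>r$. The
unmarked horizontal edges joining the vertices $r$ and $r+1$ in both rows
act by $v_i\otimes w_j\mapsto(-1)^{|j|}\delta_{i,j}\sum_l v_l\otimes w_l$.
These are the operators assigned to the generators in \cite{JK}, so we have
recovered the same action.
\end{remark}

\section{The mixed Schur-Weyl-Sergeev duality}

It remains to show that $\Psi_{r,s}$ is bijective for $n\ge k$. We first
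remove the wall.

\begin{lemma}\label{lem:wall}
The map $\Psi_{r,s}$ is injective {\rm(}respectively, surjective{\rm)} if
and only if $\Psi_{k,0}$ is.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:hat}(a), the two properties say that the $F_d$ are
linearly independent, respectively that they span the invariants of $S(X)$.
For both $(r,s)$ and $(k,0)$ there are $k$ sources and $k$ targets. Identify
sources with sources and targets with targets in any way. This identifies
the two supermodules $S(X)$ and the two sets of superdiagrams. Only the
order of the edges changes, so each $F_d$ changes at most by a sign.
\end{proof}

For $\ii\in I^k$, write $v_{\ii}=v_{i_1}\otimes\cdots\otimes v_{i_k}$. For
$i\in I$ and $1\le a\le n$, let $g_{i,a}$ send $v_a$ to $v_i$ and
$v_{\ol a}$ to $v_{\ol i}$, and kill the other basis vectors. It is a
homogeneous element of $\qn$.

\begin{lemma}\label{lem:cyclic}
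If $n\ge k$, then $u=v_1\otimes\cdots\otimes v_k$ generates the
$\qn$-supermodule $\Vk$.
\end{lemma}

\begin{proof}
Call a position $a$ of $v_{\ii}$ \emph{wrong} if $i_a\ne a$. We show that
$v_{\ii}$ lies in the submodule generated by $u$, by induction on the number
of wrong positions. If there are none, then $v_{\ii}=u$. Otherwise choose a
wrong position $a$, and let $v'$ be obtained from $v_{\ii}$ by putting $v_a$
there. Then $g_{i_a,a}v'$ equals $\pm v_{\ii}$ plus signed basis tensors,
each obtained by altering $v'$ in one position $b\ne a$ with
$i_b\in\{a,\ol a\}$. Such a position is already wrong. So $v'$ and all these
other tensors have fewer wrong positions than $v_{\ii}$, and the induction
hypothesis applies to them.
\end{proof}

\begin{prop}\label{prop:bij}
If $n\ge k$, then $\Psi_{r,s}:\BB\to\End_{\qn}(\M)$ is bijective.
\end{prop}

\begin{proof}
By Lemma \ref{lem:wall}, we may assume that $s=0$. Let $U\subset\Vk$ be the
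span of those $v_{\ii}$ for which $\ii$, with its bars removed, is a
permutation of $1,\ldots,k$.

Let $\varphi\in\End_{\qn}(\Vk)$ and $1\le a\le k$. The even element
$g_{a,a}$ multiplies $v_{\ii}$ by the number of entries of $\ii$ in
$\{a,\ol a\}$. It fixes $u$, hence also $\varphi(u)$. So every $v_{\ii}$
occurring in $\varphi(u)$ contains $a$ or $\ol a$, for each $a\le k$. Thus
$\varphi(u)\in U$, and we have linear maps
$$\overrightarrow{B}_{k,0}\xrightarrow{\ \Psi_{k,0}\ }\End_{\qn}(\Vk)
\xrightarrow{\ \varphi\mapsto\varphi(u)\ }U .$$

The second map is injective. Indeed, if $\varphi(u)=0$, then both
homogeneous components of $\varphi$ kill $u$. Their kernels are submodules,
so both components vanish by Lemma \ref{lem:cyclic}.

The composite is bijective. Indeed, suppose that $d$ joins each bottom
vertex $a$ to the top vertex $\sigma(a)$. Up to sign, $\Psi_{k,0}(d)(u)$ is
the tensor whose factor in position $\sigma(a)$ is $v_{\ol a}$ if that edge
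is marked and $v_a$ if it is not. Each basis tensor of $U$ arises in this
way from exactly one $d$.

It follows that both maps are bijective.
\end{proof}

We can now deduce the theorem of Jung and Kang.

\begin{theorem}\label{th:main}
Let $r,s\ge0$ with $r+s>0$.

{\rm(a)} The product \eqref{eq:JK} makes $\BB$ an associative superalgebra.

{\rm(b)} If $n\ge r+s$, then
$\Psi_{r,s}:\BB\to\End_{\qn}(\mix)^{\op}$ is an isomorphism of associative
superalgebras.
\end{theorem}

\begin{proof}
Take any $n\ge r+s$. By Propositions \ref{prop:hom} and \ref{prop:bij},
$\Psi_{r,s}$ is an even multiplicative linear bijection from $\BB$ onto the
associative superalgebra $\End_{\qn}(\M)^{\op}$. The definition of $\BB$
does not involve $n$, so both assertions follow.
\end{proof}

\begin{remark}
No division has been used. The same proof therefore gives
Theorem \ref{th:main} over any commutative ring, with $\V$ free on the $v_i$
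and $\qn$ defined by its matrix form.
\end{remark}

\section{Surjectivity in small rank}

For completeness, we recover the remaining assertion of
\cite[Theorem 3.5]{JK}. In this section the ground field is $\C$, and the
argument is the standard one of Schur and Sergeev; compare \cite{Ser,WW}.
We use one textbook fact, a consequence of Maschke's theorem and the double
centralizer theorem: the linear span of a finite group of operators on a
finite dimensional complex vector space equals its own double commutant.

\begin{prop}
The map $\Psi_{r,s}:\BB\to\End_{\qn}(\M)$ is surjective for every $n\ge1$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:wall}, we may assume that $s=0$. For
$f\in\End_{\C}(\V)$, let $f^{(a)}$ denote $f$ acting on the $a$-th factor of
$\Vk$, with the usual sign. The graded place permutations and the $P^{(a)}$
are signed permutation matrices, so they generate a finite group. Its span
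$\mathcal B$ lies in the image of $\Psi_{k,0}$, by
Proposition \ref{prop:hom} and Remark \ref{rem:gen}. Let $\mathcal A$ be the
supercentralizer of $\mathcal B$, and let $\varphi\in\End_{\qn}(\Vk)$ be
homogeneous.

\medskip
{\bf Step 1:} $\varphi$ supercommutes with $\mathcal A$.

On $\End_{\C}(\Vk)=\End_{\C}(\V)^{\otimes k}$, the superbracket with
$P^{(a)}$ acts as $[P,-]$ on the $a$-th factor, with the usual sign. The
common kernel of these maps is $\qn^{\otimes k}$. Averaging over the
permutations, we see that $\mathcal A$ is spanned by the operators
$\langle g_1,\ldots,g_k\rangle$, where
$$\langle g_1,\ldots,g_m\rangle
=\sum_{a_1,\ldots,a_m\ \text{distinct}}g_1^{(a_1)}\cdots g_m^{(a_m)}
\qquad(g_j\in\qn).$$
Now $\qn$ is closed under composition, and
$$\langle g_1\rangle\langle g_2,\ldots,g_m\rangle
=\langle g_1,\ldots,g_m\rangle
+\sum_{j=2}^m\pm\langle g_2,\ldots,g_1g_j,\ldots,g_m\rangle .$$
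By induction on $m$, all these operators lie in the algebra generated by the
$\langle g\rangle$. Since $\langle g\rangle$ is the action of $g$ on $\Vk$,
the claim follows.

\medskip
{\bf Step 2:} $\varphi\in\mathcal B$.

Let $\varepsilon(z)=(-1)^{|z|}z$ on $\Vk$. The ordinary commutant of
$\mathcal B$ is graded; let $f$ be a homogeneous element of it. Then
$f\varepsilon^{|f|}\in\mathcal A$, so Step 1 gives
$$\varphi f\varepsilon^{|f|}
=(-1)^{|\varphi||f|}f\varepsilon^{|f|}\varphi
=f\varphi\,\varepsilon^{|f|}.$$
Hence $\varphi f=f\varphi$. Thus $\varphi$ lies in the double commutant of
$\mathcal B$, which is $\mathcal B$.
\end{proof}

\end{document}
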